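# Number and Timing of Interim Analyses in Sequential Multiple Assignment Randomized Trials: Sharp Rates for Chi-Square Monitoring

Claude

*Autonomous unpublished manuscript*

**Summary.** Interim monitoring shortens a sequential multiple assignment randomized trial, but only a limited number of analyses can be held. We determine how much of the saving from continuous monitoring can be recovered with $M$ analyses, in the canonical Gaussian model for a sequential chi-square statistic. If the analysis times are prespecified, the best design uses an excess expected information of exact order $1/M$. If each time may depend on the data already seen, the excess is $\exp\{-(1+o(1))\sqrt{M/8}\}$. The constant $1/8$ does not depend on the error rates, the maximum information or the degrees of freedom, apart from the case of two degrees of freedom, where we prove only the lower bound. The same rates govern the delay in detecting the crossing of a given boundary, such as Pocock's or O'Brien and Fleming's. An explicit scheduling rule attains the faster rate and makes the same decision as continuous monitoring on every sample path.

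## 1. Introduction

Sequential multiple assignment randomized trials (SMARTs) compare the dynamic treatment regimes embedded in several stages of randomization. With survival outcomes they run for years, so early stopping is valuable. Wang, Cheng and Wahed (2025) monitor such trials with Wald statistics built from weighted log-rank statistics, including that of Tsiatis and Davidian (2024). They use the boundaries of Pocock (1977), O'Brien and Fleming (1979) and Lan and DeMets (1983). In their simulations, one interim analysis at half of the events lowers the expected sample size by 7% to 19% with almost no loss of power. This raises the basic design question of how much can be gained from $M$ analyses, and when they should be held.

The question is old even for two-arm trials. Pocock (1982) studied the number of analyses numerically. Eales and Jennison (1992) and Barber and Jennison (2002) computed optimal boundaries for fixed schedules, and Schmitz (1993) allowed each group size to depend on earlier data. Tsiatis and Mehta (2003) showed that adaptive designs can be improved upon by group sequential ones, but their comparison does not hold the number of analyses fixed. Jennison and Turnbull (2006) held it fixed and found numerically that adaptive timing gains little when $M$ is small.

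Theory is available in neighbouring settings. Lorden (1983) and Bartroff (2007) treated multistage tests as the error probabilities tend to zero. Chernoff (1965) and Dupuis and Wang (2005) studied optimal stopping on an equally spaced grid, where the loss is of the order of the spacing. Bayraktar and Kravitz (2015) and Dyrssen and Ekström (2018) characterized optimal observation times by dynamic programming. To our knowledge, the rate at which optimally timed analyses approach continuous monitoring, at fixed error probabilities, has not been determined.

We determine this rate, including the constant in the exponent. Coming within $\epsilon$ of continuous monitoring takes of order $1/\epsilon$ prespecified analyses, but only $(8+o(1))\log^2(1/\epsilon)$ adaptively timed ones. The lower bounds hold over all schedules and all boundaries.

Two ingredients come from other fields. Taking steps proportional to the squared distance from a boundary is the idea behind the walk on spheres (Muller, 1956). The square root of that distance, and its oscillating variant, are the classical test functions for Hardy's inequality.

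Section 2 sets out the model. Section 3 gives the scheduling rule and its optimality for a given boundary. Section 4 optimizes the boundary as well. Section 5 illustrates the rule, and Section 6 discusses the scope of the results.

## 2. SMART Setting and Notation

### 2.1 Setting

We adopt the working model used by Wang et al. (2025) to approximate their boundaries. The vector of log-rank contrasts is Gaussian with independent increments, and its covariance is proportional to a fixed matrix of rank $\nu$. We also make the usual assumption that the drift is linear in information. After standardization, and with $t$ denoting information, the vector is

$$X(t)=\theta t+B(t),\qquad 0\le t\le T,$$

where $B$ is standard Brownian motion in $\mathbb R^\nu$. The Wald statistic is $R_t^2/t$, where $R_t=\|X(t)\|$, and the null hypothesis is $\theta=0$.

Probabilities without a subscript are taken under the null hypothesis. The letters $c$ and $C$ denote positive constants that do not depend on $M$.

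### 2.2 Monitoring Designs

Analyses are allowed in $[t_0,T]$, where $t_0>0$. Let $\mathcal F_t$ be generated by $X$ up to time $t$ and an independent randomizing variable. Thus an analysis reveals the whole past of the statistic, as dated survival records do.

A *design* is a stopping time $\sigma\in[t_0,T]$ together with an $\mathcal F_\sigma$-measurable decision.

- It is *prespecified with $M$ analyses* if $\sigma$ takes values in a fixed set of $M$ times.
- It is *adaptive with $M$ analyses* if $\sigma=t_M$, where $t_0\le t_1\le\dots\le t_M$, the time $t_1$ is $\mathcal F_0$-measurable, and $t_{k+1}$ is $\mathcal F_{t_k}$-measurable. Early stopping is represented by repeating a time.

### 2.3 Stopping Boundaries

A futility boundary $a(t)\in\{-\infty\}\cup[0,\infty)$ and an efficacy boundary $b(t)$ define the stopping region

$$\mathcal S=\{(t,r)\in[t_0,T]\times[0,\infty):\ r\le a(t),\ \text{or } r\ge b(t),\ \text{or } t=T\}.$$

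We call $(a,b)$ *regular* if $\mathcal S$ is closed, $\max\{a(t),0\}<b(t)$ for $t<T$, and

$$a\text{ is nondecreasing},\qquad b\le b_1,\qquad b(t+h)\le b(t)+C_bh\quad(h>0), \tag{1}$$

for finite constants $b_1,C_b>0$. The continuous Pocock and O'Brien–Fleming boundaries are regular, since they have $a\equiv-\infty$ and $b(t)$ proportional to a power of $t$.

Let $\mathcal C$ be the complement of $\mathcal S$, and let $d(t,r)$ be the distance from $r$ to the section of $\mathcal S$ at time $t$. Continuous monitoring stops at

$$\tau=\inf\{t\ge t_0:(t,R_t)\in\mathcal S\}.$$

### 2.4 The Radial Process

We use two facts about $R$. First, given $R_t=r>0$, there is a standard normal vector $Z\in\mathbb R^\nu$ such that

$$0\le R_{t+\Delta}-(r+\sqrt\Delta\,Z_1)\le \frac{\Delta\|Z\|^2}{2r}. \tag{2}$$

Second, until it reaches zero, $R$ started at $r$ has density

$$\Big(\frac{W_s}{r}\Big)^{(\nu-1)/2}\exp\Big\{-\frac{(\nu-1)(\nu-3)}8\int_0^s\frac{du}{W_u^2}\Big\} \tag{3}$$

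with respect to a one-dimensional Brownian motion $W$ started at $r$. This is Girsanov's formula for the Bessel process (Revuz and Yor, 1999, Chapter XI).

## 3. Timing of Interim Analyses in SMART

### 3.1 Interim Monitoring Procedure

Fix regular boundaries and $M\ge3$, and put $n=M-2$. The first analysis is held at $t_0$. The trial stops at the first analysis showing that $\tau$ has occurred, and it takes the decision of continuous monitoring. Until then, if analysis $k$ finds the state $(t,r)$, the next analysis is scheduled as follows.

1. If $k<n$, put $m=n-k$ and $L=\sqrt{m/2}$. Wait for the smallest $\Delta$ such that the box $[t,t+\Delta]\times[r-\sqrt{L\Delta},\,r+\sqrt{L\Delta}]$ meets $\mathcal S$.
2. If $k=n$, hold the next analysis at $\min\{t+d(t,r),T\}$.
3. If $k=n+1$, hold the last analysis at $T$.

For a flat boundary, the first rule says to wait $d^2\sqrt{2/m}$ when the statistic is at distance $d$ from the boundary.

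Let $D_M^{\rm pre}$ and $D_M^{\rm ad}$ be the infima of the expected delay $E(\sigma-\tau)$ over prespecified and adaptive designs with $M$ analyses that satisfy $\sigma\ge\tau$.

**Theorem 1.** *Let $(a,b)$ be regular.*

*(i) We have $c/M\le D_M^{\rm pre}\le T/M$.*

*(ii) We have $D_M^{\rm ad}\ge\exp\{-(1+o(1))\sqrt{M/8}\}$ as $M\to\infty$.*

*(iii) If $\nu\ne2$, or if $a\equiv-\infty$, the procedure above satisfies, for every $\theta$,*

$$E_\theta(\sigma-\tau)\le\exp\{-\sqrt{M/8}+CM^{1/4}+b_1\|\theta\|\},$$

*where $C$ depends only on $\nu,t_0,T,b_1,C_b$. In particular, the bound in (ii) is attained.*

The upper bound in (i) follows by rounding $\tau$ up to an equally spaced grid. We prove (iii) next, and the lower bounds in Section 3.3.

### 3.2 Calculation of the Delay

Put $\omega(r)=r^{-(\nu-1)/2}$ if $\nu\ge3$, and $\omega\equiv1$ otherwise. Define

$$H_k=\sqrt{d(t_k,R_{t_k})}\;\omega(R_{t_k})\,I(\tau>t_k).$$

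On $\mathcal C$ both $d$ and $r$ are at most $b_1$. Hence $\sqrt d\le CH_k$ while the trial continues. Also $EH_1\le C$.

*Step 1: contraction of $H_k$.* Let $k<n$, and condition on $\mathcal F_{t_k}$ with $\tau>t_k$ and state $(t,r)$. Put $q=\sqrt{L\Delta}$. By the definition of $\Delta$, we have $q\le d(t,r)$.

If $t+\Delta=T$, then $H_{k+1}=0$. Otherwise the box touches one of the boundaries, and (1) gives

$$a(t+\Delta)\ge a':=\max(r-q,0)\qquad\text{or}\qquad b(t+\Delta)\le r+q+C_b\Delta .$$

Put $y=r+\sqrt\Delta Z_1$. In the first case $d(t+\Delta,|y|)\le|r-a'+\sqrt\Delta Z_1|$, with $0\le r-a'\le q$. In the second case $d(t+\Delta,|y|)\le|q+C_b\Delta-\sqrt\Delta Z_1|$. Since $|x+Z_1|$ is stochastically increasing in $|x|$, we obtain

$$E(H_{k+1}\mid\mathcal F_{t_k})\le\omega(r)\,E\sqrt{|q+C_b\Delta+\sqrt\Delta Z_1|}. \tag{4}$$

The passage from $R_{t+\Delta}$ to $y$ in (4) is justified as follows.

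- For $\nu=1$, we have $R_{t+\Delta}=|y|$.
- For $\nu\ge3$, the weight $\omega$ cancels the first factor of (3), and the second factor is at most one.
- For $\nu=2$ without futility stopping, only the second case occurs, and $R_{t+\Delta}\ge y$ by (2).

For all real $u$, the function $\sqrt{|1+u|}$ differs from $1+u/2-u^2/8+u^3/16$ by at most $Cu^4$. Since $\Delta=q^2/L$, the right side of (4) is therefore at most

$$H_k\exp\Big\{\frac{C_bq}{2L}-\frac1{8L}+\frac C{L^2}\Big\}.$$

For $\eta\in(0,1)$ we have $C_bq/(2L)\le\eta/(8L)+\mu\Delta$, where $\mu=C_b^2/(2\eta)$. Hence

$$E(e^{-\mu t_{k+1}}H_{k+1}\mid\mathcal F_{t_k})\le e^{-\mu t_k}H_k\exp\Big\{-\frac{1-\eta}{8L}+\frac C{L^2}\Big\}.$$

Now $\sum_{j=m+1}^{n-1}(8\sqrt{j/2})^{-1}\ge(\sqrt M-\sqrt m)/\sqrt8-C$, and the terms $C/L^2$ sum to $O(\log M)$. Iterating with $\eta=M^{-1/4}$ gives

$$EH_{n-m}\le\exp\{-\sqrt{M/8}+\sqrt{m/8}+CM^{1/4}\},\qquad 0\le m<n. \tag{5}$$

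*Step 2: delay during the first $n$ analyses.* The box $[t,t+\Delta)\times(r-q,r+q)$ does not meet $\mathcal S$. So $\tau<t+\Delta$ requires $X$ to move by at least $q$ within time $\Delta$. By Lévy's inequality, this has probability at most

$$2P(\chi^2_\nu\ge L)\le C(1+L)^{\nu/2}e^{-L/2}.$$

The delay is then at most $\Delta\le2d^2\le CH_k$. Since $L/2=\sqrt{m/8}$, inequality (5) shows that each step contributes at most $\exp\{-\sqrt{M/8}+CM^{1/4}\}$ to the expected delay.

*Step 3: the last two analyses.* Suppose analysis $n$ finds the trial running at $(t,r)$, with distance $d$.

If the nearer boundary is $b$, then $\tau>t+d$ requires a one-dimensional Brownian increment to stay below $(1+C_b)d$ for time $d$. This has probability at most $C\sqrt d$.

If the nearer boundary is $a$, then $\tau>t+d$ requires $R$ to stay in $(r-d,b_1]$ for time $d$. By (3), this has probability at most $C\omega(r)\sqrt d$.

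The conditional expected delay is therefore at most $d+CTH_n\le CH_n$, and (5) applies with $m=0$.

Summing the contributions proves (iii) for $\theta=0$. For general $\theta$, note that $\sigma$ is $\mathcal F_\tau$-measurable and that $R_\tau\le b_1$ whenever $\sigma>\tau$. On that event the likelihood ratio at $\tau$ is at most $e^{b_1\|\theta\|}$. This completes the proof of (iii). ∎

### 3.3 Lower Bounds for All Schedules

The next lemma says that a design must either stop too early or spend time beyond the boundary. It does not assume $\sigma\ge\tau$, and it will be used again in Section 4.

**Lemma 1.** *Let $(a,b)$ be regular and let $g$ be one of $a,b$. Suppose $g$ is positive near $s_1\in(t_0,T)$ and differentiable at $s_1$. For every neighbourhood $\Omega$ of $(s_1,g(s_1))$ there is a compact set $F\subset\mathcal C$ with the following property. Put*

$$F_\delta=\{(t,r)\in F\cup\Omega:d(t,r)\ge\delta\},$$

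$$\ell_\delta=\delta^2I\{(\sigma,R_\sigma)\in F_\delta\}+\int_{t_0}^\sigma I\{R_s\text{ is strictly beyond }g(s)\}\,ds .$$

*(i) There is $c_0>0$ such that, for large $M$ and $\delta^2=c_0/M$, every prespecified design with $M$ analyses has $E\ell_\delta\ge c/M$.*

*(ii) For $\delta=M^{-2}$, uniformly over adaptive designs with $M$ analyses, $E\ell_\delta\ge\exp\{-(1+o(1))\sqrt{M/8}\}$.*

*Proof.* Let $\varepsilon=1$ if $g=a$, and $\varepsilon=-1$ if $g=b$. Introduce the local coordinates

$$U_t=\varepsilon\{R_t-g(s_1)\}+C_b(t-s_1),\qquad \gamma(t)=\varepsilon\{g(t)-g(s_1)\}+C_b(t-s_1).$$

By (1), $\gamma$ is nondecreasing. Also $\gamma(s_1)=0$, and $R_t$ is strictly beyond $g(t)$ exactly when $U_t<\gamma(t)$.

Choose $\rho>0$, and then $s_0<s_1<s_2$ in $(t_0,T)$, so that $|\gamma|\le\rho/4$ on $[s_0,s_2]$. Take the box $\{s_0\le t\le s_2,\ |U|\le\rho\}$ small enough that it lies in $\Omega$, stays away from $r=0$, and has $d=(U-\gamma)_+$ throughout. By (3), the law of $U$ inside this box has a density relative to standard Brownian motion that is bounded above and below.

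The set $\mathcal C$ is relatively open, and its sections before $T$ are nonempty intervals. By a partition of unity, it contains the graph of a continuous path on $[t_0,s_0]$ that ends at $U=5\rho/8$. Let $F$ be a thin closed tube around this graph. The event

$$\mathcal E=\{(t,R_t)\in F\text{ for }t_0\le t\le s_0,\ \ U_{s_0}\in[\rho/2,3\rho/4]\}$$

has positive probability, and $F\subset F_\delta$ for small $\delta$.

*Part (i).* For $0\le\delta\le\rho/8$, let $\zeta$ be the first time after $s_0$ at which $U\le\gamma+\delta$. Set $\zeta=\infty$ if $U$ reaches $\rho$ first. For $s_1\le t<t'\le s_2$ we claim that

$$P(\mathcal E,\ t<\zeta\le t')\ge c(t'-t). \tag{6}$$

Indeed, because $\gamma$ is monotone, the event $t<\zeta\le t'$ occurs whenever $U$ first leaves the fixed interval $(\gamma(t)+\delta,\rho)$ through its lower end during $(t,t']$. The corresponding Brownian exit density is bounded below, uniformly in the parameters involved.

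Take $\delta^2=(s_2-s_1)/(2M)$. Consider the times $t\in[s_1,s_2]$ for which no analysis lies in $[t,t+\delta^2]$. They form a finite union of intervals of total length at least $(s_2-s_1)/2$. By (6), with probability at least $c$, the event $\mathcal E$ occurs and $\zeta$ is such a time. There are then two cases.

- If $\sigma<\zeta$, the design stops in $F_\delta$.
- Otherwise $\sigma>\zeta+\delta^2$. By (2), the conditional expected time that $U$ spends below $\gamma(\zeta)$ during $[\zeta,\zeta+\delta^2]$ is at least $c\delta^2$.

Hence $E\ell_\delta\ge c\delta^2$, which proves (i).

*Part (ii).* Fix $\eta\in(0,1/2)$. Constants may now depend on $\eta$. Put $\lambda=\sqrt{2\eta}$, $A=2e^{\pi/\lambda}$ and $\kappa=1/8+\eta$. Define

$$\psi(y)=\sqrt y\,\sin\{\lambda\log(y/2)\}\quad\text{on }[2,A],\qquad \psi=0\quad\text{elsewhere}.$$

On $(2,A)$ this function satisfies $y^2\psi''(y)/2=-\kappa\psi(y)$.

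Suppose $U_t=\delta y$ with $y\in[2,A]$, and write the length of a step as $\delta^2y^2h$. We need one estimate for short steps and one for long steps. In both, $h_0\le1$ is a sufficiently small constant and $M$ is large.

*Short steps.* For $0\le h\le h_0$,

$$E\psi(U_{t+\delta^2y^2h}/\delta)\ge(1-C\delta)\{1-(\kappa+\eta)h\}\psi(y). \tag{7}$$

To prove this, put $p=E\psi(y+y\sqrt hZ_1)$. Since $\psi$ vanishes only linearly at $2$ and $A$, we have $p\ge c_1\sqrt h$ for some $c_1>0$. If $\psi(y)\le c_1\sqrt h$, then $p\ge\psi(y)$.

Otherwise, take a smooth compactly supported $\tilde\psi\le\psi$ that equals $\psi$ on $[2,A]$. Such a function exists because the formula for $\psi$ is negative just outside this interval. Taylor's theorem gives $p\ge(1-\kappa h)\psi(y)-Ch^2$, and here $h^2\le h^{3/2}\psi(y)/c_1$.

So in both cases $p\ge\{1-(\kappa+\eta)h\}\psi(y)$. By (2), the left side of (7) differs from $p$ by at most $C\delta h\le C\delta p$. This proves (7).

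*Long steps.* For $1/M\le h\le h_0$,

$$E\int_t^{t+\delta^2y^2h}I(U_s<0)\,ds\ge\delta^2\exp\Big\{-\frac{1+3\eta}{2h}\Big\}. \tag{8}$$

To prove this, take $u\in[(1-\eta)h,h]$ and apply (2) with $\Delta=\delta^2y^2u$. Consider the event that $\varepsilon Z_1\in[-u^{-1/2}-2,\,-u^{-1/2}-1]$ and that the other coordinates of $Z$ lie in $[-1,1]$. On this event

$$U_{t+\Delta}/\delta\le-y\sqrt u+C\delta<0.$$

Its probability is at least $c\exp\{-(u^{-1/2}+2)^2/2\}$. Integrating over $u$ and using $(1-\eta)^{-1}\le1+2\eta$ gives (8).

*Backward induction.* Put

$$\kappa'=(\kappa+2\eta)(1+3\eta),\qquad u_m=\sqrt{\kappa'(m+m_0)},\qquad h_m^*=\frac{1+3\eta}{2u_m},$$

where $m_0$ is fixed so that $h_m^*\le h_0$ for all $m\ge0$. For large $M$ we also have $h_m^*\ge1/M$ for $m\le M$. Since $u_m-u_{m-1}\ge(\kappa+2\eta)h_m^*$, it follows that

$$(1-C\delta)\{1-(\kappa+\eta)h_m^*\}\,e^{-u_{m-1}}\ge e^{-u_m},\qquad 1\le m\le M. \tag{9}$$

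Given an adaptive design, put $t'_0=s_1$ and $t'_k=\max(t_k,s_1)$. Then $t'_{k+1}$ is $\mathcal F_{t'_k}$-measurable. Let $Y_k=U_{t'_k}/\delta$ and

$$J_k=\delta^2I\{(t'_M,R_{t'_M})\in F_\delta\}+\int_{t'_k}^{t'_M}I\{U_s<\gamma(s)\}\,ds .$$

We claim that, on the event $t'_k\le s_1+kA^2\delta^2$,

$$E(J_k\mid\mathcal F_{t'_k})\ge A^{-1/2}\delta^2e^{-u_{M-k}}\psi(Y_k). \tag{10}$$

Only $Y_k\in(2,A)$ needs attention, and we note that $\psi\le\sqrt A$. For $k=M$, differentiability at $s_1$ gives $\gamma(t'_M)\le CM\delta^2\le\delta$. The state is then in $F_\delta$, so (10) holds.

For $k<M$, put $m=M-k$ and write $t'_{k+1}-t'_k=\delta^2Y_k^2h$. The number $h$ is known at time $t'_k$.

- If $h\ge h_m^*$, apply (8) with $h_m^*$. Since $\gamma\ge0$ after $s_1$, this gives the lower bound $\delta^2e^{-u_m}$.
- If $h<h_m^*$, the induction hypothesis applies at $k+1$. Combining it with (7) and (9) gives (10).

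*Reaching the boundary.* Let $\mathcal E'$ be the event that $\mathcal E$ occurs, that $\delta<U_t<\rho$ on $[s_0,s_1]$, and that $Y_0\in[3,4]$. The density of killed Brownian motion vanishes linearly at the end of an interval, so $P(\mathcal E')\ge c\delta^2$.

On $\mathcal E'\cap\{\sigma<s_1\}$ the design stops in $F_\delta$. On $\mathcal E'\cap\{\sigma\ge s_1\}$ we have $\ell_\delta\ge J_0$. By (10),

$$E\ell_\delta\ge c\,\delta^4e^{-u_M}=cM^{-8}\exp\{-\sqrt{\kappa'(M+m_0)}\}.$$

Finally, $\kappa'\to1/8$ as $\eta\to0$. ∎

*Proof of the lower bounds in Theorem 1.* Take $g=b$. It is differentiable almost everywhere, because $b(t)-C_bt$ is monotone.

For (i), use (6) with $\delta=0$, in which case $\zeta=\tau$ on the event considered. With probability at least $c$, no analysis lies in $[\tau,\tau+(s_2-s_1)/(2M)]$. Hence $E(\sigma-\tau)\ge c/M$.

For (ii), let $\sigma\ge\tau$ and $\delta=M^{-2}$. The integral in $\ell_\delta$ is at most $\sigma-\tau$. Suppose that $d(\sigma,R_\sigma)\ge\delta$ and $\sigma-\tau<\delta^2/M^2$. Then (1) forces $|R_\sigma-R_\tau|\ge\delta/2$ for large $M$. The probability that $X$ moves this far in some time interval of length $\delta^2/M^2$ is at most $CM^6e^{-cM^2}$. Therefore

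$$E\ell_\delta\le(M^2+1)E(\sigma-\tau)+CM^6e^{-cM^2},$$

and Lemma 1(ii) completes the proof. ∎

## 4. Optimal Designs

### 4.1 Efficiency Criterion

We now let the boundaries vary as well. Scale information so that the design alternative is $\|\theta\|=1$, and let $P_1$ be the uniform mixture of the laws $P_\theta$ over this sphere.

Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. A design is *feasible* if its size is at most $\alpha$ and its power is at least $1-\beta$ at every $\|\theta\|=1$. Applying a uniformly random rotation to the data shows that it is enough to impose the power requirement under $P_1$.

Let $I_f$ be the information needed by the fixed-sample chi-square test, and assume $t_0<I_f<T$. The cost of a design is

$$w_0E_0\sigma+w_1E_1\sigma,\qquad w_0,w_1>0,\quad w_0+w_1=1.$$

Let $e_\infty$ be the infimum of the cost over all feasible designs. Let $e_M^{\rm pre}$ and $e_M^{\rm ad}$ be the infima over feasible prespecified and adaptive designs with $M$ analyses.

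**Theorem 2.** *For every $\nu$,*

$$c/M\le e_M^{\rm pre}-e_\infty\le T/M .$$

*For every $\nu\ne2$,*

$$\lim_{M\to\infty}\frac{\log(e_M^{\rm ad}-e_\infty)}{\sqrt M}=-\frac1{\sqrt8}.$$

*For $\nu=2$ the lower limit is at least $-1/\sqrt8$.*

Thus, for $\nu\neq2$, matching the best adaptive design with $M$ analyses takes $\exp\{(1+o(1))\sqrt{M/8}\}$ prespecified analyses.

As in Eales and Jennison (1992), we pass to a Bayes problem. For $K=(K_0,K_1)\in[0,\infty)^2$, define the risk of a design as

$$\mathcal L_K=\text{cost}+K_0P_0(\text{reject})+K_1P_1(\text{accept}),$$

and let $V(K)$ be its infimum over all designs.

Randomization makes the set of attainable costs and error rates convex. A fixed-sample test at $T$ satisfies both constraints strictly. Lagrangian duality therefore gives

$$e_\infty=\max_K\Gamma(K),\qquad \Gamma(K)=V(K)-K_0\alpha-K_1\beta. \tag{11}$$

The function $\Gamma$ is continuous and tends to $-\infty$ as $\|K\|\to\infty$. So its set of maximizers $\mathcal K$ is compact. For $K\in\mathcal K$, every feasible design satisfies

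$$\text{cost}-e_\infty\ge\mathcal L_K-V(K). \tag{12}$$

The likelihood ratio of $P_1$ to $P_0$ is $\Lambda(t,R_t)$, where $\Lambda(t,r)=e^{-t/2}\Psi(r)$ and $\Psi(r)$ is the average of $e^{r\theta_1}$ over the unit sphere. We have $\Psi\ge1$, and $\log\Psi$ is convex with positive derivative for $r>0$.

We also have $e_\infty>t_0$. Otherwise there would be feasible designs with $\Lambda(\sigma,R_\sigma)\to\Lambda(t_0,R_{t_0})$ in $L^1$. Their conditional rejection probabilities given $\mathcal F_{t_0}$ would be level-$\alpha$ tests with power at least $1-\beta-o(1)$. By the Neyman–Pearson lemma, this contradicts $t_0<I_f$. Since $\Gamma(K)\le t_0$ when $K_0K_1=0$, it follows that $\mathcal K\subset(0,\infty)^2$.

### 4.2 Boundary Calculation

Put $f=w_0+w_1\Lambda$ and $G=\min(K_0,K_1\Lambda)$, and define

$$v(t,r)=\inf_{t\le\sigma\le T}E\Big\{\int_t^\sigma f(s,R_s)\,ds+G(\sigma,R_\sigma)\ \Big|\ R_t=r\Big\}.$$

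Then $V(K)=t_0+Ev(t_0,R_{t_0})$, and $v$ is jointly continuous in $(K,t,r)$. By the standard theory of optimal stopping (Peskir and Shiryaev, 2006, Chapter I), the process

$$N_t=\int_{t_0}^tf(s,R_s)\,ds+v(t,R_t)$$

is a submartingale. It is a martingale until the first entry into $\mathcal S=\{v=G\}$, and stopping at that entry is optimal.

**Lemma 2.** *For $K$ in a neighbourhood of $\mathcal K$, the set $\mathcal S$ is the stopping region of regular boundaries, with $b_1$ and $C_b$ independent of $K$. For $K\in\mathcal K$, there is a point $s_1$ as in Lemma 1, with $g=a$, such that $G-v\ge cd^2$ on a neighbourhood $\Omega$ of $(s_1,a(s_1))$.*

*Proof. Step 1: monotonicity.* Two copies of a one-dimensional diffusion can be kept in order by running them independently until they meet, and together afterwards. Since $f$ and $G$ are nondecreasing in $r$, so is $v$. Hence $\{v=K_0\}=\{r\ge b(t)\}$ for some function $b$.

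Under $P_1$, the process $R$ is again a time-homogeneous diffusion. Moreover, $v/\Lambda$ is the value of its stopping problem with running cost $w_0/\Lambda+w_1$ and terminal cost $\min(K_0/\Lambda,K_1)$. The same coupling, together with a shift in time, shows that

$$v/\Lambda\text{ is nonincreasing in }r\text{ and nondecreasing in }t. \tag{13}$$

Hence $\{v=K_1\Lambda\}=\{r\le a(t)\}$, with $a$ nondecreasing.

*Step 2: $b$ is bounded away from zero.* Let $K\in\mathcal K$, and suppose $v(t,0)=K_0$ for some $t$. Then $v(t,\cdot)\equiv K_0$, and $G\equiv K_0$ at all earlier times. It follows that $v(t_0,\cdot)\equiv K_0$.

Let $R^0\le R$ be a coupled copy started from zero at $t_0$. Applied to $R^0$, every stopping time has value at least $K_0$. So every design satisfies

$$\mathcal L_K-V(K)\ge w_1E\int_{t_0}^\sigma\{\Lambda(s,R_s)-\Lambda(s,R^0_s)\}\,ds .$$

The integrand is nonnegative, and it is almost surely positive near $t_0$. By (12), feasible designs with cost tending to $e_\infty$ would then have $\sigma\to t_0$ in probability. This contradicts $e_\infty>t_0$.

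Thus $v(t,0)<K_0$ for all $t\in[t_0,T]$. By continuity and compactness, $b\ge b_0>0$ for all $K$ near $\mathcal K$.

*Step 3: $b$ increases at bounded speed.* Start $R$ at $r=b(t)$ at time $t$, and start $R'$ at $r+C_bh$ at time $t+h$. Drive both by the same Brownian motion $W$ through

$$dR=dW+\frac{\nu-1}{2R}\,ds.$$

Measure time from the respective starts, and use primes for quantities evaluated along the second path. Let $\zeta$ be the first time that $R=b_0/2$. Let $\sigma'$ be the time at which the second path enters $\mathcal S$, and put $\xi=\zeta\wedge\sigma'$.

Up to time $\xi$ we have $R'-R\ge C_bh\exp\{-2(\nu-1)T/b_0^2\}$. Consequently $\Lambda'-\Lambda\ge C_1h$ up to that time, where $C_1\to\infty$ as $C_b\to\infty$.

At time $\xi$ there are two cases.

- On $\{\sigma'\le\zeta\}$, we have $v'=G'\ge G\ge v$.
- On $\{\zeta<\sigma'\}$, Step 1 gives $v'\ge e^{-h/2}v\ge v-K_0h/2$.

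Since $W_\zeta\le-b_0/2$ and $EW_\xi^2=E\xi$, the second case has probability at most $4E\xi/b_0^2$. The martingale property along the second path and the submartingale property along the first now give

$$v(t+h,r+C_bh)-v(t,r)\ge h\,(w_1C_1-2K_0/b_0^2)\,E\xi .$$

For $C_b$ large this is nonnegative. Hence $b(t+h)\le b(t)+C_bh$.

*Step 4: nondegeneracy.* We use a probabilistic form of the classical argument for obstacle problems (Caffarelli, 1998). Suppose that $(t,r)\notin\mathcal S$, and that $G$ equals just one of its two branches on the box $Q=[t,T]\times[r-\rho,r+\rho]$, where $\rho\le r$. We claim that

$$\max_Q(G-v)\ge\frac{\rho^2}{\nu}\min_Qf. \tag{14}$$

Start $X$ at a point $x$ with $\|x\|=r$. Stop at the time $\xi$ when the path enters $\mathcal S$ or $\|X-x\|=\rho$. Each branch of $G$ is a martingale, so

$$E(G-v)(\xi,R_\xi)>E(\xi-t)\min_Qf=\frac{E\|X(\xi)-x\|^2}{\nu}\min_Qf .$$

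The variable on the left vanishes unless $\|X(\xi)-x\|=\rho$. This gives (14).

Now $G-v\le K_0$, while $f\to\infty$ as $r\to\infty$. So (14) with $\rho=1$ yields a uniform bound $b\le b_1$.

Let $r_*(t)$ be the root of $K_1\Lambda(t,r)=K_0$, where it exists. It increases with $t$. If $r_*(t)>0$ and $t<T$, waiting for time $h$ at this point lowers the expected value of $G$ by order $\sqrt h$, at a cost of order $h$. Hence $a(t)<r_*(t)<b(t)$. Together with $b\ge b_0$, this completes the proof of regularity.

*Step 5: the futility boundary.* Step 2 gives $r_*(T)>0$. As $t\to T$, the function $G-v$ tends to zero uniformly on compact sets. Applying (14) with $r=\rho=r_*(T)/4$ shows that $a(t)>0$ for $t$ near $T$. Choose $s_1<T$ in this range at which the monotone function $a$ is differentiable.

For $t$ near $s_1$ and $a(t)<r<r_*(t)$, apply (14) on $[t,T]\times[a(t),r]$. There $G-v=\Lambda(K_1-v/\Lambda)$, which by (13) is largest at $(t,r)$. Therefore

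$$(G-v)(t,r)\ge \frac{w_0}{4\nu}\{r-a(t)\}^2 .$$

This proves the last assertion. ∎

### 4.3 Proof of Theorem 2

*Upper bounds.* Rounding the stopping time of a feasible design up to an equally spaced grid, and keeping its decision, costs at most $T/M$. This proves the prespecified bound.

Let $V_M(K)$ be the minimal risk over adaptive designs with $M$ analyses. Rounding also gives $V_M\le V+T/M$. The duality (11) holds for this class as well, with some maximizer $K^M$. Then $\Gamma(K^M)\ge e_\infty-T/M$, so $K^M$ approaches $\mathcal K$.

For large $M$, Lemma 2 allows us to apply Theorem 1(iii) to the optimal boundaries for $K^M$, with constants that do not depend on $M$. The procedure leaves every decision unchanged. Hence

$$e_M^{\rm ad}-e_\infty\le V_M(K^M)-V(K^M)\le\exp\{-\sqrt{M/8}+CM^{1/4}\}.$$

*Lower bounds.* Fix $K\in\mathcal K$. On the open set $\{r<a(t-)\}$ we have $v=K_1\Lambda$, and $\Lambda(t,R_t)$ is a martingale. So the increasing part in the Doob–Meyer decomposition of $N$ grows there at rate $f\ge w_0$. Since $a$ has only countably many jumps, (12) shows that every feasible design satisfies

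$$\text{cost}-e_\infty\ge E\Big\{(G-v)(\sigma,R_\sigma)+w_0\int_{t_0}^\sigma I\{R_s<a(s)\}\,ds\Big\}.$$

Apply Lemma 1 with $g=a$ and the neighbourhood $\Omega$ from Lemma 2. On the compact set $F$, the function $G-v$ has a positive lower bound. On $\Omega$ it is at least $cd^2$. The right side is therefore at least $cE\ell_\delta$, and the two parts of Lemma 1 give the two lower bounds. The prespecified bound extends from large $M$ to all $M$ because $e_M^{\rm pre}$ is nonincreasing. ∎

### 4.4 One-Sided Comparison of Two Regimes

Theorem 2 also holds for the classical test of $\theta=0$ against $\theta=1$ in one dimension. Take $R=X$ on the whole line, $\Psi(r)=e^r$ and $\omega\equiv1$. Then $R$ is a Brownian motion, so (2), (3) and the positivity conditions on the boundaries are unnecessary.

At a fixed value of $\Lambda$, the function $v$ is nondecreasing in $t$. Hence $a(t)-t/2$ is nondecreasing and $b(t)-t/2$ is nonincreasing, which replaces Steps 2 and 3 of Lemma 2. Inequality (14) also bounds $a$ from below, because $G-v\le K_1\Lambda\to0$ as $r\to-\infty$. The remaining arguments are unchanged.

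## 5. Illustration with the Neuroblastoma Study

The statistics considered by Wang et al. (2025) are assigned three, five or seven degrees of freedom, so both theorems apply under their working model.

In their neuroblastoma analysis, the log-rank statistic at half of the events was 3.34, and the O'Brien–Fleming critical value was about 11.5. For illustration, set $T=1$ and treat this value as a point on a continuous boundary with $b$ nondecreasing. Then $R_{1/2}=1.29$, $b(1/2)=2.40$ and $d\approx1.1$. For any $m\le11$, the first rule of Section 3.1 goes directly to the final analysis.

Had the statistic been 10, the distance would have been 0.16. With $m=2$, the rule would have called for another analysis after a further 2.6% of the total information.

## 6. Discussion

The cost of limiting the number of analyses depends on how they are scheduled. It is of order $1/M$ for prespecified times, and $\exp\{-(1+o(1))\sqrt{M/8}\}$ for adaptive times. The constant comes from balancing two effects. A step of length $d^2/L$ overshoots the boundary with probability about $e^{-L/2}$, and it shrinks $E\sqrt d$ by a factor of about $e^{-1/(8L)}$.

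Data-driven timing can inflate the type I error of an error-spending design (Lan and DeMets, 1989). The procedure of Section 3.1 introduces no such inflation, whatever the law of the statistic, because it reproduces the decision of continuous monitoring. The continuous boundary must still be calibrated correctly.

The results have three limitations.

- The rates are proved in the canonical Gaussian model. Weighted log-rank statistics in a SMART need not have independent increments. Scharfstein, Tsiatis and Robins (1997) and Tsiatis and Davidian (2025) describe statistics that do.
- The results are asymptotic in $M$. They are compatible with the small gains found by Jennison and Turnbull (2006) for few analyses, and we do not claim that our rule is optimal for small $M$.
- For $\nu=2$ with futility stopping, the exponential factor in (3) exceeds one and our upper bound does not apply. The adaptive rate in that case remains open.
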